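\documentclass{amsart}
\usepackage{amsthm,amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\ol}{\overline}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Subnormal Toeplitz operators]{Subnormal Toeplitz Operators:\\
Symbols with a Meromorphic Inverse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 47B20, 47B35; Secondary 30H10, 46F15}
\keywords{Toeplitz operators, subnormal, Halmos's Problem 5, Cowen's Theorem,
co-rational symbols, lemniscates, Cowen--Long example}

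\begin{abstract}
In this paper we characterize the subnormal Toeplitz operators on $H^2$ whose symbol
parametrizes an analytic Jordan curve and has an inverse that continues meromorphically
to the interior, with no critical value of modulus one. We first show that subnormality
is equivalent to the existence of an analytic solution of a finite system of Cowen type,
that this is decided in finitely many steps, and that the spectral measure is carried by
a lemniscate. We then solve the system in closed form on a class of symbols with $n+1$
nested level curves, where subnormality reduces to $n$ pointwise inequalities.
Consequently, for every $n\ge1$, an open ball of an infinite-dimensional Banach space
parametrizes pairwise inequivalent subnormal Toeplitz operators that are neither normal
nor analytic. Further, we show that every M\"obius image of the Cowen--Long symbol
induces a subnormal operator.
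\end{abstract}

\maketitle

\section{Introduction}

Problem 5 of P.R. Halmos \cite{Hal} asks whether a subnormal Toeplitz operator
$T_\varphi$ has to be normal or analytic. M.B. Abrahamse \cite{Ab} proved that it does
when $\varphi$ or $\ol\varphi$ is of bounded type. C. Cowen and J. Long \cite{CoL} then
found, for each $\alpha\in(0,1)$, a unimodular function $w$ for which $T_w$ is a
subnormal weighted shift that is neither normal nor analytic. Cowen \cite{Co1} went on to
show that $T_{w+\beta\ol w}$ is subnormal exactly when $\beta=0$ or $|\beta|=\alpha^k$
for an integer $k\ge0$. As far as we know, all published counterexamples arise from these
by affine changes and by composition with inner functions. They depend on finitely many
parameters, apart from the inner function, and their spectra are elliptical regions.

What remains of Halmos's problem is to recognize subnormality from the symbol
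(cf.\ \cite{Co3}). This question motivates the work of R.E. Curto, I.S. Hwang and
W.Y. Lee \cite{CHL} on matrix symbols of bounded type, and it is recorded as open in
\cite{ACHLP}. For hyponormality the answer is Cowen's Theorem \cite{Co2}, \cite{NT}:
$T_\varphi$ is hyponormal if and only if $\varphi-k\ol\varphi\in H^\infty$ for some $k$
in the closed unit ball of $H^\infty$. The aim of the present paper is to prove a theorem
of this kind for subnormality, on a class of symbols that is rich in non-normal,
non-analytic subnormal operators.

Abrahamse's hypothesis is that $\varphi$ continues to the disk. We ask instead that the
\emph{inverse} of $\varphi$ continue. Let $\varphi$ parametrize an analytic Jordan curve
with interior $\Omega$. We call $\varphi$ \emph{co-rational} if $\zeta=\varphi^{-1}$
extends meromorphically to $\Omega$, and \emph{regular} if moreover $\zeta$ has no
critical value of modulus one. Each $z\in\T$ then has finitely many preimages
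$\varphi_0(z)=\varphi(z),\varphi_1(z),\dots,\varphi_n(z)$ in $\ol\Omega$. In Section 3 we
write $T_\varphi$ in terms of these. In Section 4 we prove our main result
(cf.\ Theorem \ref{main}): $T_\varphi$ is subnormal if and only if there is a polynomial
$A(z;\lambda,\mu)$ in $\lambda,\mu$, with coefficients holomorphic in $z\in\D$, such that
on $\T$ the matrix
\begin{equation}\label{intro}
\Bigl(1+(\ol\varphi_l-\ol\varphi)\,A(z;\varphi_i,\ol\varphi_l)
+(\varphi_i-\varphi)\,\ol{A(z;\varphi_l,\ol\varphi_i)}\Bigr)_{i,l=0}^n
\end{equation}
is diagonal and nonnegative. Boundary values are taken in the weak sense, so that the
diagonal entries are measures. These measures give the normal extension, whose spectrum
therefore lies in the lemniscate $\{|\zeta|=1\}$. The polynomial $A$ is produced by a
finite elimination, which breaks down exactly when $T_\varphi$ is not subnormal.

In Section 5 we carry out the elimination in closed form for the symbols
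$\Phi(w+\alpha^{2n+1}\ol w)$, where $\Phi$ is univalent on a certain ellipse. Here
subnormality is equivalent to $n$ explicit inequalities on the circle
(cf.\ Theorem \ref{theta}). They are strict when $\Phi$ is the identity. Thus every $\Phi$
near the identity gives a subnormal operator, and different $\Phi$ give inequivalent
operators (cf.\ Theorem \ref{ball}). In particular, the counterexamples to Halmos's
problem have infinitely many moduli. In Section 6 we deform the Cowen--Long example itself
(cf.\ Theorem \ref{mobius}).

Our functional model is an elementary relative of the similarity models of D.N. Clark
\cite{Cl} and D.V. Yakubovich \cite{Ya1}; for subnormality we must keep track of the
exact norm. Spectral measures on finitely many curves also occur in the theory of
subnormal operators of finite type \cite{Ya2}. We do not characterize subnormality for all
of $L^\infty$. Section 7 describes what is left open.

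\section{Preliminaries}

Let $\tau$ be normalized Lebesgue measure on $\T$. For an integer $j$ put
$z_j:=z^{(-1)^j}$. Let $H_j:=H^2$ for even $j$ and $H_j:=L^2\ominus H^2$ for odd $j$, and
let $P_j$ be the orthogonal projection onto $H_j$. Thus $T_\varphi f=P_0(\varphi f)$. A
function on $\T$ is \emph{of type $j$} if it extends to a holomorphic function of $z_j$
near the disk $|z_j|\le1$. Multiplication by such a function preserves $H_j$, and its
conjugate is of type $j+1$. A polynomial is of type $j$ if its coefficients are.

We use three standard facts (cf.\ \cite{Do}, \cite{Con}, \cite{Ag}). First, the essential
range of $\varphi$ is contained in the essential spectrum of $T_\varphi$, with equality
for continuous $\varphi$. Second, an operator $T$ with a cyclic vector $v$ is subnormal
if and only if there is a compactly supported measure $\omega\ge0$ on $\C$ with
$\|F(T)v\|^2=\int|F|^2d\omega$ for all polynomials $F$. In that case $T$ is unitarily
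equivalent to multiplication by $\lambda$ on the closure $P^2(\omega)$ of the
polynomials, and its minimal normal extension has spectrum
$\operatorname{supp}\omega$. The third fact is the following.

\medskip
\noindent{\bf Agler's Theorem.} {\it $T$ is a subnormal contraction if and only if
$\sum_{i=0}^k(-1)^i\binom ki T^{*i}T^i\ge0$ for all $k\ge1$.}
\medskip

Next we recall weak boundary values (cf.\ \cite{Mo}). Let $X$ be a finite disjoint union
of closed analytic curves. A \emph{hyperfunction} on $X$ is a linear functional $\Theta$
on the real-analytic functions such that $|\langle\Theta,h\rangle|\le C_V\sup_V|h|$ for
every complex neighborhood $V$ of $X$ and every $h$ holomorphic on $V$. Measures are
hyperfunctions. Our curves will be analytic coverings of $\T$, and we identify a function
on them with its product with the lift of $\tau$. Hyperfunctions may be conjugated,
multiplied by real-analytic functions, restricted to components, and lifted through
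coverings.

If $X\subset\C$, a function holomorphic on one side of $X$ has a hyperfunction boundary
value, obtained by integrating over nearby curves, and is determined by it. If $X$
consists of Jordan curves with disjoint interiors, each hyperfunction on $X$ is the
difference of the boundary values of its inner and outer Cauchy integrals. A
hyperfunction on $\T$ is \emph{of weak type $j$} if it is the boundary value of a
function holomorphic in $|z_j|<1$.

Finally, for a monic polynomial $D$ and a function $U$ holomorphic near its zeros, we
write
$$
U[D]:=\frac1{2\pi i}\oint\frac{U(\lambda)}{D(\lambda)}\,d\lambda
$$
for the divided difference of $U$ at these zeros. If they are simple, then
$U[D]=\sum_{D(p)=0}U(p)/D'(p)$. If $U$ is a polynomial of degree less than $d=\deg D$,
then $U[D]$ is its coefficient of $\lambda^{d-1}$.

\section{Co-rational symbols}

In this section we compute the norm of $F(T_\varphi)1$ for a polynomial $F$.

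\begin{definition}
Let $\varphi$ be an orientation-preserving real-analytic diffeomorphism of $\T$ onto the
boundary of a Jordan domain $\Omega$. We say that $\varphi$ is \emph{co-rational} if
$\zeta:=\varphi^{-1}$ extends meromorphically to a neighborhood of $\ol\Omega$. We say
that it is \emph{regular} if, in addition, $\zeta'$ has no zero on the lemniscate
$$
L:=\{\lambda\in\ol\Omega:\ |\zeta(\lambda)|=1\}.
$$
\end{definition}

\begin{remark}
By reflection, $\varphi$ is co-rational if and only if $\varphi=\chi\circ B^{-1}$, where
$\chi$ is a Riemann map of $\Omega$ and $B$ is a quotient of finite Blaschke products
that restricts to an orientation-preserving diffeomorphism of $\T$. Every such
diffeomorphism is approximated by functions $B=zh/\ol h$ with $h$ a trigonometric
polynomial. Hence the co-rational symbols are dense among the smooth positively oriented
embeddings of $\T$ in $\C$.
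\end{remark}

In Sections 3 and 4, $\varphi$ is a regular co-rational symbol, $T:=T_\varphi$, and $n$
is the number of poles of $\zeta$ in $\Omega$. If $n=0$ then $T$ is analytic, so we
assume $n\ge1$.

The set $L$ is a finite disjoint union of analytic Jordan curves, and $\zeta:L\to\T$ is
a covering. Let $L_j$ be the union of those curves that are surrounded by exactly $j$
others, so that $L_0=\varphi(\T)$. Let $K_j$ be the union of the closed Jordan domains
bounded by the curves of $L_j$. The set $K_j$ has connected complement. Put
$$
R_j:=\operatorname{int}K_j\setminus K_{j+1},\qquad \zeta_j:=\zeta^{(-1)^j}.
$$
Since $\log|\zeta|$ changes sign across each curve of $L$, we have $|\zeta_j|<1$ on
$R_j$. For $z\in\T$ define
$$
D_j(z,\lambda):=\prod_{p\in K_j,\ \zeta(p)=z}(\lambda-p),\qquad \pi_j:=D_0/D_j .
$$
In particular $\pi_0=1$ and $\pi_1=\lambda-\varphi(z)$.

\begin{lemma}\label{types}
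\begin{itemize}
\item[(a)] $D_j$ is of type $j$. For $z_j$ near the closed unit disk, the zeros of
$D_j(z,\cdot)$ are the solutions of $\zeta(\lambda)=z$ near $K_j$, with multiplicity.
\item[(b)] For even $j$, $\pi_j$ is of type $0$. For odd $j$, it is the product of
$\lambda-\varphi$ and a polynomial of type $1$.
\item[(c)] The function $\zeta_j'(\lambda)/(\partial_\lambda D_j)(\zeta(\lambda),\lambda)$
is holomorphic and zero-free near $\ol R_j$.
\end{itemize}
\end{lemma}

\begin{proof}
For $\rho>1$ close to $1$, the curves $|\zeta_j|=\rho$ adjacent to $L_j$ bound a
neighborhood of $K_j$. Integrating $\lambda^k\zeta_j'/(\zeta_j-z_j)$ over them shows that
the power sums of the solutions are holomorphic for $|z_j|<\rho$. This gives (a). For
(b), divide the monic polynomial $D_0$ or $D_1$ by $D_j$. For $\lambda$ near $\ol R_j$,
part (a) and Weierstrass division show that $D_j(z,\lambda)$ is
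$\zeta_j(\lambda)-z_j$ times a zero-free holomorphic function of $(z_j,\lambda)$. This
gives (c).
\end{proof}

Put $q(\lambda):=D_1(\infty,\lambda)$. This is the monic polynomial of degree $n$ whose
zeros are the poles of $\zeta$, and $\deg D_0=n+1$. Let $q_j:=q$ for even $j$ and
$q_j:=q\zeta$ for odd $j$. Then $q_j$ is holomorphic near $\ol\Omega$ and vanishes only
at the poles of $\zeta_j$. The function
$$
e(p):=q(p)/(\partial_\lambda D_0)(\zeta(p),p)\qquad(p\in L)
$$
is real-analytic and zero-free. For $F$ holomorphic near $K_j$ and $z\in\T$, define
\begin{align*}
u_j(F)(z)&:=\sum_{p\in K_j,\ \zeta(p)=z}\pi_j(z,p)\,e(p)F(p)=(qF)[D_j(z,\cdot)],\\
y_j(F)(z)&:=(q_jF)[D_j(z,\cdot)].
\end{align*}
By Lemma \ref{types}(a), $y_j(F)$ is of type $j$. Moreover
\begin{equation}\label{uy}
u_j(F)=y_j(F)\ \ (j\text{ even}),\qquad u_j(F)=\ol z\,y_j(F)\ \ (j\text{ odd}),
\end{equation}
so that $u_j(F)\in H_j$.

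\begin{lemma}\label{cyclic}
For every polynomial $F$ we have $F(T)1=u_0(F)$, and $1$ is cyclic for $T$.
\end{lemma}

\begin{proof}
We have $u_0(1)=q[D_0]=1$ and $u_0(\lambda F)-\varphi u_0(F)=u_1(F)\in H_1$. Hence
$Tu_0(F)=u_0(\lambda F)$, which gives the first assertion.

Let $f$ be a polynomial in $z$ and put
$M(z,\lambda):=P_0\bigl(fD_1(\cdot,\lambda)\bigr)(z)$. This is a polynomial in $z$ and
$\lambda$, of degree at most $n$ in $\lambda$, and its coefficient of $\lambda^n$ is
$f(z)$. The difference $M-fD_1$ is holomorphic for $|z|>1$ and vanishes at $z=\infty$.
Let $U(\lambda):=M(\zeta(\lambda),\lambda)$. Near a pole of $\zeta$ we have
$D_1(\zeta(\lambda),\lambda)=0$, and so $U=O(1/\zeta)$. Thus $U/q$ is holomorphic near
$\ol\Omega$, and
$$
u_0(U/q)(z)=M(z,\cdot)[D_0(z,\cdot)]=f(z)\qquad(z\in\T).
$$
By Runge's Theorem, $f$ is a limit of vectors $F(T)1$.
\end{proof}

The pairs of points lying over the same $z$ form a finite covering of $\T$:
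$$
\Lambda:=\{(p,p')\in L\times L:\ \zeta(p)=\zeta(p')\},\qquad
\Lambda_j:=\Lambda\cap(K_j\times K_j).
$$
On $\Lambda$ we write $z=\zeta(p)$. The diagonal, which we identify with $L$, is a union
of components of $\Lambda$. So is the part of $\Lambda$ in any product $L_i\times L_l$.
For a hyperfunction $\Theta$ on $\Lambda$, or on a union of its components, write
$$
\Theta^*(p,p'):=\ol{\Theta(p',p)},\qquad
\Theta\{F\}:=\bigl\langle\Theta,\ e(p)F(p)\,\ol{e(p')F(p')}\bigr\rangle .
$$
By Lemma \ref{cyclic}, the constant function $\mathbf 1$ satisfies
\begin{equation}\label{gram}
\|F(T)1\|^2=\mathbf 1\{F\}.
\end{equation}
For a polynomial $A(z;\lambda,\mu)$ in $\lambda,\mu$ with coefficients of weak type $j$,
put
$$
\mathcal N_j(A):=\Xi+\Xi^*,\qquad\text{where}\quad
\Xi(p,p'):=A(z;p,\ol p')\,\pi_j(z,p)\,\ol{\pi_{j+1}(z,p')}.
$$

\begin{lemma}\label{null}
Each $\mathcal N_j(A)$ is of the form $\mathcal N_0(A')$, and $\mathcal N_j(A)\{F\}=0$
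for every polynomial $F$.
\end{lemma}

\begin{proof}
By Lemma \ref{types}(b), $\Xi$ (for even $j$) or $\Xi^*$ (for odd $j$) has the form
$A'(z;p,\ol p')(\ol p'-\ol\varphi)$ with $A'$ of weak type $0$. A monomial
$c(z)\lambda^a\mu^b$ of $A'$ contributes to $\mathcal N_0(A')\{F\}$ twice the real part
of
$$
\bigl\langle c,\ u_0(\lambda^aF)\,\ol{u_1(\lambda^bF)}\bigr\rangle .
$$
By \eqref{uy} the test function is of type $0$ and vanishes at the origin, so the pairing
is zero.
\end{proof}

\section{A Cowen-type theorem for subnormality}

In this section we ask when the form \eqref{gram} comes from a positive measure. In
analogy with the set of solutions in Cowen's Theorem, put
$$
\mathcal F(\varphi):=\Bigl\{A\text{ of weak type }0:\
\mathbf 1+\mathcal N_0(A)\text{ is a positive measure on the diagonal of }\Lambda\Bigr\}.
$$
Written out over a point of $\T$, the kernel $\mathbf 1+\mathcal N_0(A)$ is the matrix
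\eqref{intro}.

We first describe the \emph{elimination}. Start with $\Theta_0:=\mathbf 1$. Suppose that
$\Theta_j=\Theta_j^*$ has been constructed and that $L_j\ne\emptyset$. Let
$d:=\deg D_{j+1}$. By Lagrange interpolation in $\ol p'$, there are unique hyperfunctions
$g_0,\dots,g_{d-1}$ on $L_j$ with
\begin{equation}\label{gk}
\Theta_j(p,p')=-\pi_j(z,p)\,\ol{\pi_{j+1}(z,p')}\,\sum_{k<d}g_k(p)\,\ol p'^{\,k}
\qquad(p\in L_j,\ p'\in K_{j+1}).
\end{equation}
We say that \emph{step $j$ succeeds} if
\begin{itemize}
\item[(S1)] the restriction of $\Theta_j$ to $L_j\times L_j$ is a positive measure
$\nu_j$ on the diagonal;
\item[(S2)] each $g_k$ is the boundary value of a holomorphic function on $R_j$.
\end{itemize}
If (S2) holds, extend $g_k$ by zero to $R_{j+2},R_{j+4},\dots$. For $|z_j|<1$ let
$A_k(z;\cdot)$ be the Hermite interpolation polynomial of $g_k$ at the zeros of
$D_j(z,\cdot)$. By Hermite's integral formula its coefficients are holomorphic in $z_j$,
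and $A_k(\zeta(p);p)=g_k(p)$ on $R_j\cup R_{j+2}\cup\cdots$. We set
$$
\Theta_{j+1}:=\Theta_j+\mathcal N_j\Bigl(\sum_{k<d}A_k\mu^k\Bigr).
$$
The corresponding kernel $\Xi$ vanishes unless $p\in L_j\cup L_{j+1}$ and
$p'\in K_{j+1}$, and it cancels \eqref{gk}. Consequently, if steps $0,\dots,j-1$ succeed,
then
\begin{equation}\label{state}
\Theta_j=\nu_0+\dots+\nu_{j-1}+\Theta_j|_{\Lambda_j}.
\end{equation}

Two lemmas show that positivity forces (S1) and (S2).

\begin{lemma}\label{top}
Let $\Theta$ be a hyperfunction on $\Lambda_j$, and let $\omega$ be a compactly supported
real measure with $\Theta\{F\}=\int|F|^2d\omega$ for all polynomials $F$. Suppose that
$\omega$ is positive, or that it is carried by $K_j$. Then $\omega$ is carried by $K_j$,
the identity holds for all $F$ holomorphic near $K_j$, and the restriction of $\Theta$ to
$L_j\times L_j$ is the measure $|e|^{-2}\omega|_{L_j}$ on the diagonal.
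\end{lemma}

\begin{proof}
For each neighborhood $O$ of $K_j$ we have $|\Theta\{F\}|\le C_O\sup_O|F|^2$. If
$\lambda_0\notin K_j$, choose a polynomial $F$ with $|F|<\frac12$ near $K_j$ and
$|F(\lambda_0)|>1$. Then $\int|F|^{2N}d\omega\to0$, so a positive $\omega$ vanishes near
$\lambda_0$. This proves the first assertion. The second follows from Runge's Theorem.

Let $h$ be real-analytic on $L_j$, and let $F_N$ be the inner Cauchy integral of
$\zeta_j^Nh$ over $L_j$. It is holomorphic near $K_j$. Move the contour to the curves
$|\zeta_j|=s$ adjacent to $L_j$, where $s<1$ is close to $1$. We obtain, on neighborhoods
independent of $N$,
$$
F_N=\zeta_j^Nh+O(s^N)\ \text{ near }L_j,\qquad F_N=O(s^N)\ \text{ near }K_{j+1}.
$$
In the same way $F_N\to0$ pointwise in the interior of $K_j$. By the maximum principle
the $F_N$ are uniformly bounded on $K_j$. Hence
$\int|F_N|^2d\omega\to\int_{L_j}|h|^2d\omega$.

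On a thin enough neighborhood of $L_j$ we have $|\zeta_j|\le s^{-1/2}$. Therefore every
term of $\Theta\{F_N\}$ that contains a factor $O(s^N)$ tends to zero. In the remaining
term, $\zeta_j(p)^N\ol{\zeta_j(p')}{}^N=1$. Thus
$$
\bigl\langle\Theta|_{L_j\times L_j},\ e(p)h(p)\,\ol{e(p')h(p')}\bigr\rangle
=\int_{L_j}|h|^2d\omega .
$$
Now polarize. By Lagrange interpolation in $\ol p'$, every real-analytic function on
$\Lambda\cap(L_j\times L_j)$ is a finite sum of products $h(p)\ol{h'(p')}$. This gives
the last assertion.
\end{proof}

The next lemma is the key point: positivity produces analytic continuation.

\begin{lemma}\label{cont}
Let $\Theta=\Theta^*$ be a hyperfunction on $\Lambda_j$ that vanishes on $L_j\times L_j$.
Suppose $\Theta\{F\}\ge0$ for all $F$ holomorphic near $K_j$. Then the hyperfunctions
$g_k$ associated with $\Theta$ by \eqref{gk} are boundary values of holomorphic functions
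on $R_j$.
\end{lemma}

\begin{proof}
We may assume $d\ge1$. For $s<1$ close to $1$, let $O$ be the neighborhood of $K_{j+1}$
bounded by the curves $|\zeta_j|=s$ adjacent to $L_{j+1}$. Let $\|\cdot\|_O$ be the $L^2$
norm with respect to area on $O$. Let $\mathcal Y$ be the $\C^d$-valued Hardy space of
the disk $|z_j|<\rho$. If $\rho>1$ is close enough to $1$, then by Lemma \ref{types}(a),
$$
Y(F):=\Bigl(\ol{y_{j+1}(\lambda^kF)}\Bigr)_{k<d}
$$
is a conjugate-linear map into $\mathcal Y$ with $\|Y(F)\|\le C\|F\|_O$. By Lemma
\ref{types}(c), the function
$$
W(\lambda):=\frac{q_j(\lambda)\,\zeta_j'(\lambda)}
{2\pi i\,(\partial_\lambda D_j)(\zeta(\lambda),\lambda)}
$$
is holomorphic and zero-free near $\ol R_j$. For $F$ holomorphic near $L_j$, define
$\beta_F\in\mathcal Y^*$ by the hyperfunction pairing
$$
\beta_F(\eta):=\oint_{L_j}F\,W\sum_{k<d}g_k\,\eta_k(\zeta_j)\,d\lambda .
$$
On $L_j$ we have $d\tau=d\zeta_j/(2\pi i\zeta_j)$ and $\pi_je=q/\partial_\lambda D_j$. So
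\eqref{gk} and \eqref{uy} show that the part of $\Theta\{F\}$ over $L_j\times K_{j+1}$ is
$-\beta_F(Y(F))$. The part over $\Lambda_{j+1}$ is $O(\|F\|_O^2)$. The hypothesis
therefore gives
\begin{equation}\label{semi}
\Re\,\beta_F(Y(F))\le C\|F\|_O^2\qquad(F\text{ holomorphic near }K_j).
\end{equation}

Let $\mathcal K$ be the set of $\kappa\in\mathcal Y^*$ for which there are $F_N$,
holomorphic near $K_j$, with $\|F_N\|_O\to0$ and $\beta_{F_N}\to\kappa$ in norm. We claim
that
\begin{equation}\label{closable}
\mathcal K=\{0\}.
\end{equation}
Let $\kappa\in\mathcal K$. Apply \eqref{semi} to $G+tF_N$, where $G$ is a polynomial and
$t\in\C$, and let $N\to\infty$. Since $Y(F_N)\to0$, we get
$$
\Re\,\beta_G(Y(G))+\Re\,t\kappa(Y(G))\le C\|G\|_O^2 .
$$
As $t$ is arbitrary, $\kappa(Y(G))=0$.

Next, the poles of $\zeta_j$ in $K_j$ lie in $O$. Let $r_N$ be the sum of the principal
parts of $\zeta_jF_N$ at these poles. The $r_N$ tend to zero in a fixed
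finite-dimensional space of rational functions. The functions $F_N':=\zeta_jF_N-r_N$ are
holomorphic near $K_j$ and satisfy
$$
\|F_N'\|_O\to0,\qquad
\beta_{F_N'}(\eta)=\beta_{F_N}(z_j\eta)-\beta_{r_N}(\eta).
$$
Hence $\eta\mapsto\kappa(z_j\eta)$ also belongs to $\mathcal K$. It follows that $\kappa$
annihilates $z_j^aY(\lambda^i)$ for all $a,i\ge0$.

By the Vandermonde identity,
$$
\det\bigl(y_{j+1}(\lambda^{k+i})\bigr)_{k,i<d}=\pm\prod_{D_{j+1}(z,p)=0}q_{j+1}(p).
$$
The right side has no zero for $|z_{j+1}|\le\rho$, because $q_{j+1}$ vanishes only at
the poles of $\zeta_{j+1}$. So the matrix with columns $Y(1),\dots,Y(\lambda^{d-1})$ is
holomorphic and invertible for $|z_j|\le\rho$. The vectors $z_j^aY(\lambda^i)$ thus span
a dense subspace of $\mathcal Y$. This proves \eqref{closable}.

Call $\eta\in\mathcal Y$ \emph{good} if $|\beta_F(\eta)|\le C_\eta\|F\|_O$ for all $F$
holomorphic near $K_j$. Suppose $\kappa\in\mathcal Y^*$ annihilates every good vector. By
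the Hahn--Banach Theorem, $(0,\kappa)$ lies in the closure of the set of pairs
$(F|_O,\beta_F)$ in $L^2(O)\oplus\mathcal Y^*$, so $\kappa=0$ by \eqref{closable}. Thus
the good vectors are dense.

If $\eta$ is good, then $F\mapsto\beta_F(\eta)$ is integration against an element of
$L^2(O)$. Taking $F=(\lambda-\lambda')^{-1}$ with $\lambda'\notin K_j$, we see that the
outer Cauchy integral of $W\sum_kg_k\eta_k(\zeta_j)$ extends holomorphically to
$\C\setminus\ol O$. This hyperfunction is therefore the boundary value of a holomorphic
function on $R_j\setminus\ol O$. Choose $d$ good vectors so close to the constant unit
vectors that they form an invertible matrix for $|z_j|\le1$. Inverting this matrix and
dividing by $W$, we conclude that each $g_k$ is the boundary value of a holomorphic
function on $R_j\setminus\ol O$. Letting $s\to1$ completes the proof.
\end{proof}

We are now ready for the main theorem.

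\begin{theorem}[Subnormality for co-rational symbols]\label{main}
For a regular co-rational symbol $\varphi$, the following are equivalent:
\begin{itemize}
\item[(a)] $T_\varphi$ is subnormal;
\item[(b)] $\mathcal F(\varphi)$ is nonempty;
\item[(c)] each of the finitely many steps of the elimination succeeds.
\end{itemize}
If $A\in\mathcal F(\varphi)$ and $\nu:=\mathbf 1+\mathcal N_0(A)$, then $T_\varphi$ is
unitarily equivalent to multiplication by $\lambda$ on $P^2(|e|^2\nu)$. In particular,
the spectrum of its minimal normal extension is $\operatorname{supp}\nu\subseteq L$.
\end{theorem}

\begin{proof}
(c) $\Rightarrow$ (b): After the last step $\Lambda_j$ is empty, so the assertion follows
from \eqref{state} and Lemma \ref{null}.

(b) $\Rightarrow$ (a): By \eqref{gram} and Lemma \ref{null},
$\|F(T)1\|^2=\nu\{F\}=\int|F|^2|e|^2d\nu$ for every polynomial $F$. Since $1$ is cyclic,
this gives (a) and the final assertions.

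(a) $\Rightarrow$ (c): Choose $\omega_0\ge0$ with $\|F(T)1\|^2=\int|F|^2d\omega_0$.
Suppose that steps $0,\dots,j-1$ succeed and that
$$
\omega_j:=\omega_0-|e|^2(\nu_0+\dots+\nu_{j-1})
$$
is positive; this is true for $j=0$. By \eqref{gram}, Lemma \ref{null} and \eqref{state},
$$
(\Theta_j|_{\Lambda_j})\{F\}=\int|F|^2d\omega_j
$$
for all polynomials $F$. Lemma \ref{top} gives (S1), with $|e|^2\nu_j=\omega_j|_{L_j}$.
Hence $\omega_{j+1}=\omega_j|_{K_j\setminus L_j}$ is positive. The hyperfunction
$\Theta:=\Theta_j|_{\Lambda_j}-\nu_j$ vanishes on $L_j\times L_j$, and
$\Theta\{F\}=\int|F|^2d\omega_{j+1}\ge0$ for all $F$ holomorphic near $K_j$. Lemma
\ref{cont} now gives (S2). This completes the induction.
\end{proof}

\section{Infinite-dimensional families of subnormal Toeplitz operators}

How many symbols pass the test of Theorem \ref{main}? In this section we perform the
elimination explicitly on an infinite-dimensional class.

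Fix $\alpha\in(0,1)$. Let $\psi$ be the conformal map of $\D$ onto the interior of the
ellipse $\{x+\alpha/x:|x|=1\}$ with $\psi(0)=0$ and $\psi'(0)>0$. Up to normalization,
the Cowen--Long symbol is
$$
w:=\frac{\psi-\alpha\ol\psi}{1-\alpha^2}.
$$
It is an analytic diffeomorphism of $\T$, and $w+\alpha\ol w=\psi$. The function
$Z(x):=\psi^{-1}(x+\alpha/x)$ maps $\{\alpha\le|x|\le1\}$ two-to-one onto $\ol\D$, and
$Z(w(z))=z$. By Schwarz reflection it extends meromorphically to $\C\setminus\{0\}$, with
$$
Z(\alpha/x)=Z(x),\qquad Z(1/x)=1/Z(x),\qquad Z(\alpha^2x)=Z(x).
$$
We have $|Z|=1$ precisely on the circles $\alpha^i\T$ $(i\in\mathbb Z)$, and $Z'\ne0$
there. Put
$$
\begin{array}{lll}
\A_j:=\{\alpha\le|x|\le1\},&\sigma_j(x):=\alpha/x&(j\text{ even}),\\[2pt]
\A_j:=\{1\le|x|\le1/\alpha\},&\sigma_j(x):=1/(\alpha x)&(j\text{ odd}).
\end{array}
$$
We regard functions on $\T$ as functions of $x=w(z)$. Since $Z\circ\sigma_j=Z$, a
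function that is holomorphic near $\A_j$ and invariant under $\sigma_j$ is of type $j$.
The points
$$
x_i:=\alpha^ix^{(-1)^i}\qquad(i\in\mathbb Z)
$$
satisfy $Z(x_i)=Z(x)$. If $i\equiv j\pmod2$, then $\sigma_j$ interchanges $x_i$ and
$x_{i+1}$, and for $x\in\A_j$ both have modulus in $[\alpha^{i+1},\alpha^i]$.

Now fix $n\ge1$ and let $J(x):=x+\alpha^{2n+1}/x$. Let $E$ be the closed region bounded
by the ellipse $J(\alpha^{-n}\T)$. For $\Phi$ holomorphic and univalent near $E$, define
\begin{equation}\label{sheets}
\varphi_i:=\Phi(J(x_i))\quad(-n\le i\le n+1),\qquad
\varphi:=\varphi_0=\Phi(w+\alpha^{2n+1}\ol w).
\end{equation}
Note that $\varphi_{n+1}=\varphi_n$. Since $Z(\alpha^{2n+1}/x)=Z(x)$, we have
$Z=\zeta\circ\Phi\circ J$ for a meromorphic function $\zeta$. Thus $\varphi$ is a regular
co-rational symbol. Its lemniscate consists of the nested curves $L_m=\varphi_m(\T)$
$(0\le m\le n)$, and the points over $z$ are $\varphi_0(z),\dots,\varphi_n(z)$. For
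$0\le j<n$, the function $\varphi_j$ maps $\A_j$ conformally onto $\ol R_j$.

For $1\le m\le n$ define real functions on $\T$ by
\begin{equation}\label{thetadef}
\vartheta_m:=1+2\Re\bigl(-t_0+t_0\ol t_1-t_0\ol t_1t_2+\cdots\bigr),\qquad
t_r:=\frac{\varphi_m-\varphi_r}{\varphi_m-\varphi_{-r-1}},
\end{equation}
where the alternating sum has $m$ terms. Put $\vartheta_0:=1$.

\begin{theorem}\label{theta}
Let $\varphi$ be given by \eqref{sheets}. Then, for every polynomial $F$,
\begin{equation}\label{norm}
\|F(T_\varphi)1\|^2=\sum_{m=0}^n\int_\T\vartheta_m\,|e(\varphi_m)F(\varphi_m)|^2\,d\tau .
\end{equation}
Moreover, $T_\varphi$ is subnormal if and only if $\vartheta_m\ge0$ on $\T$ for
$m=1,\dots,n$.
\end{theorem}

\begin{proof}
Write $h^\#(x):=\ol{h(1/\ol x)}$, so that $h^\#=\ol h$ on $\T$. The involution $\sigma_j$
interchanges $\varphi_i$ and $\varphi_{i+1}$ when $i\equiv j$, and it interchanges
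$\varphi_i^\#$ and $\varphi_{i+1}^\#$ when $i\not\equiv j\pmod2$. For $0\le r<j\le n$ put
$$
s_r^{j}:=\frac{\varphi_j-\varphi_r}{\varphi_j-\varphi_{-r-1}}\ \ (j-r\text{ even}),\qquad
s_r^{j}:=\frac{\mu-\varphi_r^\#}{\mu-\varphi_{-r-1}^\#}\ \ (j-r\text{ odd}),
$$
and let
$$
C_0:=1,\qquad C_j(x,\mu):=1-s_0^j\bigl(1-s_1^j(\cdots(1-s_{j-1}^j)\cdots)\bigr).
$$
Then $\vartheta_j=2\Re C_j(x,\ol\varphi_j)-1$ on $\T$. Since $\sigma_j$ carries $s_r^j$
to $s_{r+1}^{j+1}$, we also have
\begin{equation}\label{rec}
C_{j+1}(x,\mu)=1-s_0^{j+1}\,C_j(\sigma_jx,\mu).
\end{equation}

We run the elimination without regard to (S1). We claim that (S2) always holds and that
\begin{equation}\label{claim}
\Theta_j(\varphi_j,\varphi_j)=\vartheta_j,\quad
\Theta_j(\varphi_j,\varphi_l)=C_j(x,\ol\varphi_l),\quad
\Theta_j(\varphi_i,\varphi_l)=1\qquad(i,l>j).
\end{equation}
This is clear for $j=0$. Assume \eqref{claim} for some $j<n$, and let
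$$
\Gamma(x,\mu):=-\frac{C_j(x,\mu)}
{\prod_{0\le i<j}(\varphi_j-\varphi_i)\ \prod_{0\le i\le j}(\mu-\varphi_i^\#)} .
$$
By \eqref{gk}, $\sum_kg_k\mu^k$ is the polynomial that interpolates $\Gamma$ at the zeros
of
$$
\Delta(x,\mu):=\prod_{l=j+1}^n(\mu-\varphi_l^\#).
$$
The coefficients of $\Delta$ are of type $j$.

If $x\in\A_k$ and $-n<i<k\le l\le n$, then
$|x_i|\ge\alpha^{k-1}>\alpha^k\ge|x_l|\ge\alpha^{n+1}$. Hence $x_i\ne x_l$ and
$x_ix_l\ne\alpha^{2n+1}$, and so $\varphi_i(x)\ne\varphi_l(x)$. Applying this with $k=j$
and with $k=j+1$, we find that on $\A_j$
$$
\varphi_j\ne\varphi_i\ \ (-j\le i<j),\qquad
\varphi_l^\#\ne\varphi_i^\#\ \ (-j\le i\le j<l\le n).
$$
Thus for $x\in\A_j$ no denominator of $\Gamma$ vanishes at a zero of $\Delta$. By
Hermite's formula the $g_k$ are holomorphic near $\A_j$, which is (S2).

The point $\varphi_{j+1}(x)\in L_{j+1}$ equals $\varphi_j(\sigma_jx)$, and $\Delta$ is
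invariant under $\sigma_j$. So the kernel $\Xi$ added at this step satisfies, for $l>j$,
$$
\Xi(\varphi_{j+1},\varphi_l)=\Gamma(\sigma_jx,\ol\varphi_l)
\prod_{0\le i<j}(\varphi_{j+1}-\varphi_i)
\prod_{0\le i\le j}(\ol\varphi_l-\ol\varphi_i).
$$
The involution $\sigma_j$ permutes the functions $\varphi_i$ $(0\le i<j)$ and
$\varphi_i^\#$ $(0\le i\le j)$, with one exception. For even $j$ it sends
$\varphi_0^\#$ to $\varphi_{-1}^\#$, and for odd $j$ it sends $\varphi_0$ to
$\varphi_{-1}$. Therefore, by \eqref{rec},
$$
\Xi(\varphi_{j+1},\varphi_l)=-s_0^{j+1}\,C_j(\sigma_jx,\mu)\big|_{\mu=\ol\varphi_l}
=C_{j+1}(x,\ol\varphi_l)-1 .
$$
Also $\Xi(\varphi_i,\cdot)=0$ for $i>j+1$. Adding $\Xi+\Xi^*$ gives \eqref{claim} for
$j+1$.

The final kernel is diagonal with entries $\vartheta_m$, so \eqref{norm} follows from
\eqref{gram} and Lemma \ref{null}. At step $m$, condition (S1) says that
$\vartheta_m\ge0$. The last assertion now follows from Theorem \ref{main}.
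\end{proof}

\begin{example}
Since $\vartheta_1=|1-t_0|^2-|t_0|^2$, the first inequality reads
$$
|\varphi_0-\varphi_1|\le|\varphi_0-\varphi_{-1}| .
$$
For $n=2$ the only other one is
$$
\Re\left(\frac{\varphi_2-\varphi_0}{\varphi_2-\varphi_{-1}}\cdot
\frac{\ol\varphi_1-\ol\varphi_{-2}}{\ol\varphi_2-\ol\varphi_{-2}}\right)\le\frac12 .
$$
\end{example}

To see that the inequalities can be strict, we use iterated Hankel operators. For
$T=T_\varphi$, a polynomial $Q=\sum a_{ik}\lambda^i\ol\lambda^k$ and an operator $X$ on
$H^2$, write
$$
Q\bullet X:=\sum a_{ik}T^{*k}XT^i .
$$
Note that $(QQ')\bullet X=Q\bullet(Q'\bullet X)$.

\begin{lemma}\label{ladder}
Let $\varphi_0=\varphi,\varphi_1,\dots$ be a finite or infinite sequence of continuous
functions such that $\varphi_j+\varphi_{j+1}$ and $\varphi_j\varphi_{j+1}$ are of type
$j$. Put $V_0:=I$ and $V_{j+1}:=P_{j+1}\varphi_jV_j$. Then
\begin{equation}\label{inter}
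V_jT=P_j\varphi_jV_j=\varphi_jV_j-V_{j+1}.
\end{equation}
If $Q=a_0+2\Re(a_1\lambda)-a_2|\lambda|^2+2\Re(a_3\lambda^2)$, with $a_0,a_2$ real,
vanishes on $\varphi_j(\T)$, then
\begin{equation}\label{conic}
\bigl\langle (Q\bullet V_j^*V_j)f,f\bigr\rangle
=a_2\|V_{j+1}f\|^2-2\Re\,a_3\bigl\langle V_{j+1}f,\ P_{j+1}\ol\varphi_jV_jf\bigr\rangle .
\end{equation}
\end{lemma}

\begin{proof}
Equation \eqref{inter} is clear for $j=0$. Assume it for $j$, and put
$s:=\varphi_j+\varphi_{j+1}$. Since $\varphi_j^2-s\varphi_j$ and $s$ are of type $j$, we
have $P_{j+1}\varphi_j^2V_j=P_{j+1}sV_{j+1}$. Hence
$$
V_{j+1}T=P_{j+1}\varphi_j(\varphi_jV_j-V_{j+1})=P_{j+1}\varphi_{j+1}V_{j+1}.
$$
Now let $y:=V_jf$. By \eqref{inter},
\begin{gather*}
\langle V_jTf,y\rangle=\int\varphi_j|y|^2d\tau,\qquad
\|V_jTf\|^2=\int|\varphi_jy|^2d\tau-\|V_{j+1}f\|^2,\\
\langle V_jT^2f,y\rangle=\int\varphi_j^2|y|^2d\tau
-\langle V_{j+1}f,P_{j+1}\ol\varphi_jy\rangle .
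\end{gather*}
In the left side of \eqref{conic} the integrals add up to
$\int Q(\varphi_j)|y|^2d\tau=0$.
\end{proof}

We then have:

\begin{theorem}\label{ball}
Let $\alpha\in(0,1)$ and $n\ge1$, and let $\mathcal G$ be a bounded domain containing
$E$. There is $\varepsilon>0$ such that, for every $h\in H^\infty(\mathcal G)$ with
$\|h\|_\infty<\varepsilon$, the Toeplitz operator with symbol
$$
w+\alpha^{2n+1}\ol w+h(w+\alpha^{2n+1}\ol w)
$$
is subnormal, and the spectrum of its minimal normal extension consists of $n+1$ nested
Jordan curves. None of these operators is normal or unitarily equivalent to an analytic
Toeplitz operator, and no two of them are unitarily equivalent.
\end{theorem}

\begin{proof}
We first let $\Phi$ be the identity and show that $\vartheta_m>0$. Put
$c_j:=\alpha^{2n+1-2j}$, so that $0<c_j<\alpha$ for $0\le j<n$. On $\T$ we have
$\varphi_j=x_j+c_j\ol x_j$. The polynomial
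$$
Q_j:=\alpha^{2j}(1-c_j^2)^2-|\lambda-c_j\ol\lambda|^2
$$
vanishes on $L_j$ and is positive inside it. Since $x_j+x_{j+1}=x_j+\alpha\ol x_j$ is of
type $j$, we have for $y\in H_j$
$$
P_{j+1}\varphi_jy=(c_j-\alpha)P_{j+1}\ol x_jy,\qquad
P_{j+1}\ol\varphi_jy=(1-\alpha c_j)P_{j+1}\ol x_jy .
$$
Thus \eqref{conic}, with $a_2=1+c_j^2$ and $a_3=c_j$, gives
$$
Q_j\bullet V_j^*V_j=\kappa_jV_{j+1}^*V_{j+1},\qquad
\kappa_j:=1+c_j^2+\frac{2c_j(1-\alpha c_j)}{\alpha-c_j}>0\qquad(j<n).
$$
Hence $(Q_0\cdots Q_{m-1})\bullet I=\kappa_0\cdots\kappa_{m-1}V_m^*V_m$ for $m\le n$. We
have $u_{j+1}(F)=u_j(\lambda F)-\varphi_ju_j(F)$, so \eqref{inter} yields
$V_mF(T)1=(-1)^mu_m(F)$. Let $\omega$ be the real measure on $L$ for which the right side
of \eqref{norm} is $\int|F|^2d\omega$. By polarization,
$$
\int|F|^2\,Q_0\cdots Q_{m-1}\,d\omega
=\kappa_0\cdots\kappa_{m-1}\,\bigl(\pi_m(z,p)\ol{\pi_m(z,p')}\bigr)\{F\}.
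$$
The measure $Q_0\cdots Q_{m-1}\,\omega$ is carried by $K_m$. By Lemma \ref{top},
$$
\vartheta_m=\prod_{j<m}\frac{\kappa_j\,|\varphi_m-\varphi_j|^2}{Q_j(\varphi_m)}>0 .
$$

Now let $\Phi(\lambda):=\lambda+h(\lambda)$. If $\varepsilon<1$ is small, then $|h'|<1$
on a convex neighborhood of $E$, so $\Phi$ is univalent there. The functions
\eqref{thetadef} depend continuously on $h$ in the uniform norm, so they remain strictly
positive. By Theorem \ref{theta}, $T_\varphi$ is subnormal, and its minimal normal
extension has spectrum $L=L_0\cup\dots\cup L_n$. If $T_\varphi$ were normal, this
spectrum would be $\ol\Omega$. If $T_\varphi$ were unitarily equivalent to an analytic
Toeplitz operator, it would be contained in the essential spectrum $L_0$. Both are
impossible.

Finally, suppose that $\Phi_1$ and $\Phi_2$ give unitarily equivalent operators. They
then have the same $L$. So $\Phi_2^{-1}\circ\Phi_1$ is a conformal automorphism of the
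interior of $J(\T)$ that preserves $J(\alpha\T)$. Through $J$ it induces an automorphism
of $\{\alpha<|x|<1\}$ that preserves each boundary circle, that is, a rotation
$x\mapsto\gamma x$. By analytic continuation,
$$
J(\gamma x)=\Phi_2^{-1}\Phi_1(J(x))\qquad(\alpha^{2n+1}<|x|<1).
$$
The right side is invariant under $x\mapsto\alpha^{2n+1}/x$, which forces
$\gamma=\pm1$. The equation $\Phi_1(\lambda)=\Phi_2(-\lambda)$ fails at $\lambda=J(1)$,
because $\varepsilon<1$. Hence $\gamma=1$ and $\Phi_1=\Phi_2$.
\end{proof}

\section{A deformation of the Cowen--Long example}

The symbol $w$ is not co-rational, since its lemniscate has infinitely many components.
Lemma \ref{ladder} still applies to it. Let $b_a(x):=(x-a)/(1-\ol ax)$.

\begin{theorem}\label{mobius}
For every $\alpha\in(0,1)$ and $a\in\D$, the operator $T_{b_a\circ w}$ is subnormal.
Distinct pairs $(\alpha,a)$ give operators that are not unitarily equivalent.
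\end{theorem}

\begin{proof}
For $j\ge0$ put $\varphi_j:=b_a(x_j)$. The functions $\varphi_j$ and $\varphi_{j+1}$ are
holomorphic near $\A_j$ and are interchanged by $\sigma_j$, so Lemma \ref{ladder}
applies. The range of $\varphi_j$ is the circle $b_a(\alpha^j\T)$. Write its equation as
$Q_j=0$, where $Q_j:=\rho_j^2-|\lambda-\gamma_j|^2$; thus $Q_0=1-|\lambda|^2$. By
\eqref{conic},
$$
(Q_0\cdots Q_{j-1})\bullet I=V_j^*V_j\ge0 .
$$
Hence $Q\bullet I\ge0$ for every $Q$ in the convex cone $\mathcal C$ generated by the
products $Q_0\cdots Q_{j-1}|F|^2$, where $j\ge0$ and $F$ is a polynomial in $\lambda$.
Observe that
$$
(1-|a|^2)Q_0=\bigl(\alpha^{2j}|1+\ol a\lambda|^2-|\lambda+a|^2\bigr)
+(1-\alpha^{2j})|1+\ol a\lambda|^2,
$$
and that the first summand is a positive multiple of $Q_j$. Therefore
$Q_0\,\mathcal C\subseteq\mathcal C$, and so $Q_0^k\in\mathcal C$ for all $k$. By Agler's
Theorem, $T:=T_{b_a\circ w}$ is subnormal.

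The function $(2w-\psi)^2=\psi^2-4\alpha$ has simple zeros in $\D$. So neither $w$ nor
$b_a\circ w$ is of bounded type, and the Hankel operator $V_1$ has dense range in $H_1$.
We have $V_1^*V_1=I-T^*T$ and $V_1T=(P_1\varphi_1|_{H_1})V_1$. Thus $T$ determines the
operator $P_1\varphi_1|_{H_1}$ up to unitary equivalence. The essential spectrum of this
operator is the circle $b_a(\alpha\T)$, whose hyperbolic center and radius determine $a$
and $\alpha$.
\end{proof}

\section{Concluding remarks}

Theorem \ref{main} settles the subnormality question for regular co-rational symbols
only. We close with three questions that we were unable to answer.

\medskip
\noindent{\bf 1. Singular lemniscates and multiple covers.} The necessity part of
Theorem \ref{main} uses that the curves of $L$ are disjoint and lie in the plane.

\begin{problem}
Does Theorem \ref{main} have an analogue when $\zeta$ has critical values on $\T$, or
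when $\Omega$ is replaced by a bordered Riemann surface spread over $\C$?
\end{problem}

\noindent{\bf 2. Symbols that are not co-rational.} The symbols of Theorem \ref{mobius}
are not co-rational. Neither are Cowen's symbols $w+\beta\ol w$ with $|\beta|<1$, unless
$\beta$ is an odd power of $\alpha$. These are finite-dimensional families.

\begin{problem}
Let $\varphi$ parametrize an analytic Jordan curve, and suppose $T_\varphi$ is subnormal.
Is $\varphi$ co-rational, apart from countably many finite-dimensional families?
\end{problem}

\noindent{\bf 3. Cowen's question.} The following question from \cite{Co3} is not
decided by our results, because no continuation of the inverse is assumed in it.

\begin{problem}
For which $f\in H^\infty$ is $T_{f+c\ol f}$ subnormal for some $c\in(0,1)$?
\end{problem}

\end{document}
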